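\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Random points on a spherical wedge:\\ counting facets by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ independent uniform points in the part of the sphere $\Sp^d$ cut out by two orthogonal half-spaces. Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner proved that the mean number of facets of their spherical convex hull is asymptotic to a constant times $\log n$, and that the same holds for Poisson points. We give a short elementary proof that treats both models together and recovers their formula for the constant. It rests on a scaling symmetry and on the volume of a pyramid. The argument extends to $j\le d$ half-spaces at arbitrary angles, where it gives the asymptotics of order $(\log n)^{j-1}$ conjectured by these authors.
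\end{abstract}

\section{Introduction}

Let $K_n$ be the convex hull of $n$ independent uniform points in a convex body $K\subset\RR^d$, $d\ge2$, and let $f_{d-1}(K_n)$ be its number of facets. The growth of $\EE f_{d-1}(K_n)$ reflects the boundary structure of $K$. The order is $n^{(d-1)/(d+1)}$ for smooth bodies of positive curvature, whereas for a polytope
\[
\EE f_{d-1}(K_n)\sim c(K)\,(\log n)^{d-1},\qquad n\to\infty,
\]
see \cite{RS,AW,BB,R}. Here $\sim$ means that the ratio of the two sides tends to one. A third behaviour occurs for the spherical convex hull of uniform points on a half-sphere, whose expected facet number has a finite limit \cite{BHRS,KMTT}.

Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{Wedge} proposed a family of models linking the last two cases. For $1\le j\le d$, let $H_1^+,\dots,H_j^+\subset\RR^{d+1}$ be linear half-spaces with linearly independent normals, and put
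\[
\Sp^d_{j,+}:=\Sp^d\cap H_1^+\cap\dots\cap H_j^+ .
\]
The spherical convex hull of a subset of $\Sp^d$ is the intersection of its positive hull with $\Sp^d$. In the \emph{binomial model}, $K_n^{(s,j)}$ is the spherical convex hull of $n$ independent uniform points in $\Sp^d_{j,+}$. In the \emph{Poisson model}, $K_{\eta_\gamma}^{(s,j)}$ is that of a Poisson process $\eta_\gamma$ on $\Sp^d_{j,+}$ whose intensity measure is $\gamma$ times the spherical Lebesgue measure. Our purpose is to give a simpler proof of the main theorem of \cite{Wedge}, which concerns the right-angled wedge.

\begin{theorem}[\cite{Wedge}]\label{thm:main}
Let $d\ge2$ and $j=2$, and let the two bounding hyperplanes be orthogonal. There is a constant $c_{d,2}\in(0,\infty)$, depending only on $d$, such that
\[
\EE f_{d-1}(K_n^{(s,2)})\sim c_{d,2}\log n\quad(n\to\infty),\qquad
\EE f_{d-1}(K_{\eta_\gamma}^{(s,2)})\sim c_{d,2}\log\gamma\quad(\gamma\to\infty).
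\]
\end{theorem}

We also recover the expression for the constant found in \cite{Wedge},
\begin{equation}\label{eq:const}
c_{d,2}=\frac{2^{d-1}\omega_{d-1}}{d}\,A_d,\qquad A_d:=\EE\,\big|\det(U_i,Z_i,1)_{i=1}^d\big| .
\end{equation}
Here $\omega_{d-1}$ is the surface area of $\Sp^{d-2}$, the $U_i$ are uniform on $[-1,1]$, the $Z_i$ have density proportional to $(1+\|z\|^2)^{-(d+1)/2}$ on $\RR^{d-2}$, and all are independent. In particular, $A_2=2/3$ and $c_{2,2}=4/3$.

The proof in \cite{Wedge}, the only earlier one we know of, starts from the spherical Blaschke--Petkantschin formula. It then computes or estimates the integrand for every hyperplane, using spherical trigonometry, projections of beta-prime laws and several analytic inequalities. We need none of these tools. Instead, we divide the caps cut off by hyperplanes into two classes. The \emph{thin} caps lie near the edge of the wedge. There the spherical measure is almost a product measure, and a scaling symmetry of that measure produces the logarithm. Every \emph{other} cap contains a pyramid over a base of fixed size. If such a cap is small, it must therefore lie in a narrow strip along one side of the wedge, and this makes its contribution negligible.

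Since neither step depends on the right angle, we also obtain the asymptotic formulas conjectured in \cite{Wedge}. We are not aware of an earlier proof of them beyond the half-sphere and the right-angled wedge.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $1\le j\le d$. There is a constant $c_{d,j}\in(0,\infty)$, depending only on $d$ and $j$ and not on the half-spaces, such that, as $n,\gamma\to\infty$,
\[
\EE f_{d-1}(K_n^{(s,j)})\sim c_{d,j}(\log n)^{j-1},\qquad
\EE f_{d-1}(K_{\eta_\gamma}^{(s,j)})\sim c_{d,j}(\log\gamma)^{j-1}.
\]
\end{theorem}

Several ideas are borrowed from the Euclidean theory. Counting facets through empty caps goes back to R\'enyi and Sulanke \cite{RS}, and our first step is the standard Abelian argument applied to their formula. The Euclidean version of our function $F$ was used by Pafis \cite{Pafis} to find the order of magnitude of facet numbers. Describing the dominant caps by their intercepts is familiar from simple polytopes \cite{AW}. Diagonal scaling near a vertex underlies the work of Calka and Yukich \cite{CY}, who credit their transform to Baryshnikov. Covering small caps by few sets of comparable measure is the principle of B\'ar\'any and Larman \cite{BL}; for dyadic coverings in polytopes see also \cite{Dwyer,CY}. What we add is the choice of coordinates that brings diagonal scaling to the wedge, together with the pyramid estimate for the remaining caps. No result from these papers or from \cite{Wedge} is used in the proofs.

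Section~\ref{sec:prelim} fixes the coordinates. Theorem~\ref{thm:main} is proved in three steps in Sections~\ref{sec:step1}--\ref{sec:step3}. The last two sections are supplements, in which we derive \eqref{eq:const} and prove Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

Write points of $\RR^{d+1}$ as $p=(y,x)$ with $y\in\RR^{d-1}$ and $x=(x_1,x_2)\in\RR^2$, so that the wedge is
\[
W:=\{(y,x)\in\Sp^d: x_1,x_2\ge0\}.
\]
Let $\sigma$ be the spherical Lebesgue measure on $W$ and put $w:=\sigma(W)$. Recall that for a Borel set $E\subset W$,
\begin{equation}\label{eq:cone}
\sigma(E)=(d+1)\operatorname{vol}\{rp: p\in E,\ 0\le r\le1\}.
\end{equation}
For the strip $E=W\cap\{x_i\le h\}$, the set on the right fits in a box of volume $2^dh$. Hence
\begin{equation}\label{eq:strip}
\sigma(W\cap\{x_i\le h\})\le (d+1)2^d h,\qquad i=1,2.
\end{equation}

Outside the null set $\{y=0\}$ we use on $W$ the coordinates
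\[
(\theta,\xi):=\big(y/\|y\|,\,x/\|y\|\big)\in\Sp^{d-2}\times[0,\infty)^2 .
\]
Let $\lambda$ be the product measure $\dd\theta\,\dd\xi$, where $\dd\theta$ is the spherical Lebesgue measure (the counting measure on $\Sp^0$ if $d=2$). At the point $r(\theta,\xi)$ the volume element of $\RR^{d+1}$ is $r^d\,\dd r\,\dd\theta\,\dd\xi$, and this point is in the unit ball if and only if $r\le(1+\|\xi\|^2)^{-1/2}$. So \eqref{eq:cone} gives
\begin{equation}\label{eq:density}
\dd\sigma=(1+\|\xi\|^2)^{-(d+1)/2}\,\dd\lambda .
\end{equation}

For $u\in\Sp^{d-2}$ and $\alpha\in\RR^2$ define the \emph{cap}
\[
C(u,\alpha):=\{(y,x)\in W:\alpha\cdot x\le u\cdot y\}.
\]
In the new coordinates it is given by $\alpha\cdot\xi\le u\cdot\theta$. For almost every tuple $P=(p_1,\dots,p_d)\in W^d$, the points span a hyperplane and their $x$-components span $\RR^2$. The normal of the hyperplane then has a non-zero $y$-component, so the hyperplane divides $W$ into two caps $C(u,\alpha)$ and $C(-u,-\alpha)$. We call them the \emph{caps of $P$} and ignore all other tuples. Note that both caps contain $p_1,\dots,p_d$.

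\section{Proof of Theorem \ref{thm:main}, Step 1: Reduction}\label{sec:step1}

Let $m(P)\le w/2$ be the $\sigma$-measure of the smaller cap of $P$, and put
\[
F(t):=\sigma^{\otimes d}\{P\in W^d: m(P)\le t\}.
\]
Both models are governed by the behaviour of $F$ near zero.

\begin{lemma}\label{lem:abel}
Suppose that $F(t)\sim c\,t^d(\log\frac1t)^\ell$ as $t\downarrow0$, where $c>0$ and $\ell\ge0$. Then the expected facet number is asymptotic to $c(\log n)^\ell$ in the binomial model and to $c(\log\gamma)^\ell$ in the Poisson model.
\end{lemma}

\begin{proof}
Let $N:=n-d\ge1$. Almost surely, $d$ of the $n$ points span a facet if and only if one of their two caps contains none of the other $N$ points. The expected facet number is therefore
\[
\binom nd w^{-d}\int_{W^d}\Big[\Big(1-\frac mw\Big)^{N}+\Big(\frac mw\Big)^{N}\Big]\dd\sigma^{\otimes d}.
\]
Averaging over a Poisson distributed $n$ with mean $\gamma w$ gives the corresponding expression for the Poisson model,
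\[
\frac{\gamma^d}{d!}\int_{W^d}\big[e^{-\gamma m}+e^{-\gamma(w-m)}\big]\dd\sigma^{\otimes d}+o(1),
\]
where $o(1)$ accounts for the event $n\le d$. As $m\le w/2$, the second summand contributes $o(1)$ in both cases. By Fubini's theorem, what remains is
\[
\binom nd w^{-d}\int_0^N\Big(1-\frac sN\Big)^{N-1}F\Big(\frac{ws}N\Big)\dd s
\qquad\text{and}\qquad
\frac{\gamma^d}{d!}\int_0^\infty e^{-s}F\Big(\frac s\gamma\Big)\dd s .
\]
For fixed $s>0$, the ratio $\gamma^dF(s/\gamma)/(\log\gamma)^\ell$ tends to $cs^d$. Since $F$ is bounded, $F(t)\le Mt^d(1+|\log t|)^\ell$ for some $M$ and all $t>0$, so for $\gamma\ge e$ the ratio is at most $Ms^d(2+|\log s|)^\ell$. Dominated convergence and $\int_0^\infty s^de^{-s}\,\dd s=d!$ settle the Poisson model. The binomial model follows from the same two facts with $\gamma=N/w$, because $\binom nd\sim N^d/d!$, while $(1-s/N)^{N-1}$ tends to $e^{-s}$ and is at most $e^{-s/2}$ for $N\ge2$ and $0\le s\le N$.
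\end{proof}

\section{Proof of Theorem \ref{thm:main}, Step 2: Estimates for two classes of caps}\label{sec:step2}

Fix $\eps\in(0,1]$. We call $C(u,\alpha)$ \emph{$\eps$-thin} if $\alpha_1,\alpha_2\ge1/\eps$, and then call $q_i:=1/\alpha_i\in(0,\eps]$ its \emph{intercepts}. At most one cap of a tuple is $\eps$-thin. Let $G_\eps\subset W^d$ be the set of tuples that have such a cap. We regard $q_1,q_2$ as functions on $G_\eps$.

\subsection{Thin caps}

An $\eps$-thin cap $C$ is given by $\xi_1/q_1+\xi_2/q_2\le u\cdot\theta$. Its section at each $\theta$ with $u\cdot\theta>0$ is a right triangle with legs $q_1(u\cdot\theta)$ and $q_2(u\cdot\theta)$. Thus
\begin{equation}\label{eq:thin}
C\subset\Sp^{d-2}\times[0,\eps]^2,\qquad \lambda(C)=b\,q_1q_2,\qquad\text{where}\quad b:=\frac12\int_{\Sp^{d-2}}(u\cdot\theta)_+^2\,\dd\theta>0 .
\end{equation}
The number $b$ does not depend on $u$.

\begin{lemma}[Scaling]\label{lem:scaling}
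The constant $\kappa:=\lambda^{\otimes d}(G_1)$ is positive and finite, and for $0<s\le\eps^2$,
\[
L_\eps(s):=\lambda^{\otimes d}\{P\in G_\eps:q_1q_2\le s\}=\kappa\,s^d\Big(1+d\log\frac{\eps^2}{s}\Big).
\]
\end{lemma}

\begin{proof}
The points of a tuple lie in its caps, so $G_1\subset(\Sp^{d-2}\times[0,1]^2)^d$ and $\kappa<\infty$. The hyperplane $2x_1+2x_2=u\cdot y$ meets the interior of $W$, so it is spanned by $d$ interior points. All nearby tuples belong to $G_1$, whence $\kappa>0$.

For $r_1,r_2\in(0,1]$, the map $(\theta,\xi_1,\xi_2)\mapsto(\theta,r_1\xi_1,r_2\xi_2)$ multiplies $\lambda$ by $r_1r_2$. It is induced by a linear map of $\RR^{d+1}$, and it takes the cap with intercepts $q_1,q_2$ to the cap with the same $u$ and intercepts $r_1q_1,r_2q_2$. Applying it to all $d$ points of a tuple, we get
\[
\lambda^{\otimes d}\{P\in G_1:q_1\le r_1,\ q_2\le r_2\}=\kappa\,(r_1r_2)^d .
\]
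In other words, on $G_\eps$ the measure $\lambda^{\otimes d}$ has mass $\kappa\eps^{2d}$, and after normalization $(q_1/\eps)^d$ and $(q_2/\eps)^d$ are independent and uniform on $[0,1]$. The product of two such variables is at most $\tau\in(0,1]$ with probability $\tau(1+\log\frac1\tau)$. Now take $\tau=(s/\eps^2)^d$.
\end{proof}

\subsection{All other caps}

\begin{lemma}[Pyramid]\label{lem:pyramid}
As $t\downarrow0$, we have $\sigma^{\otimes d}\{P\notin G_\eps:m(P)\le t\}=O_\eps(t^d)$.
\end{lemma}

\begin{proof}
Let $C=C(u,\alpha)$ be a cap with $\sigma(C)\le t$ that is not $\eps$-thin, say $\alpha_2<1/\eps$. By \eqref{eq:cone}, the convex set
\[
K:=\{p:\|p\|\le1,\ x_1,x_2\ge0,\ \alpha\cdot x\le u\cdot y\}
\]
has volume at most $t/(d+1)$. Whatever the value of $\alpha_1$, it contains
\[
B:=\{p:\|p\|\le1,\ x_1=0,\ 0\le x_2\le\eps\,u\cdot y\},
\]
whose $d$-dimensional volume $v_\eps>0$ does not depend on $u$. For each $(y,x)\in C$, the set $K$ then contains the pyramid with base $B$ and apex $(y,x)$, which has volume $v_\eps x_1/(d+1)$. Therefore $C\subset\{x_1\le t/v_\eps\}$. If instead $\alpha_1<1/\eps$, then $C\subset\{x_2\le t/v_\eps\}$ by symmetry.

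So if $P\notin G_\eps$ and $m(P)\le t$, one of these two strips contains all $d$ points of $P$. By \eqref{eq:strip}, such tuples have measure at most $2\big((d+1)2^dt/v_\eps\big)^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Step 3: Conclusion for both models}\label{sec:step3}

Put $\rho:=(1+2\eps^2)^{-(d+1)/2}$. By \eqref{eq:density}, we have $\rho\lambda\le\sigma\le\lambda$ on $\Sp^{d-2}\times[0,\eps]^2$. For $P\in G_\eps$, this set contains the thin cap and hence all points of $P$. The thin cap is the smaller of the two, since it lies in the half $\{u\cdot y\ge0\}$ of $W$. So \eqref{eq:thin} gives $\rho\,b\,q_1q_2\le m(P)\le b\,q_1q_2$ on $G_\eps$. Together with Lemma~\ref{lem:pyramid}, this yields
\begin{equation}\label{eq:sandwich}
\rho^d\,L_\eps\Big(\frac tb\Big)\le F(t)\le L_\eps\Big(\frac t{\rho b}\Big)+O_\eps(t^d).
\end{equation}
Lemma~\ref{lem:scaling} now shows that
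\[
\rho^d\,\frac{d\kappa}{b^d}\le\liminf_{t\downarrow0}\frac{F(t)}{t^d\log\frac1t}\le\limsup_{t\downarrow0}\frac{F(t)}{t^d\log\frac1t}\le\rho^{-d}\,\frac{d\kappa}{b^d}.
\]
Let $\eps\downarrow0$, so that $\rho\to1$, and apply Lemma~\ref{lem:abel} with $\ell=1$. This proves Theorem~\ref{thm:main}, with $c_{d,2}=d\kappa/b^d$. \qed

\section{The value of the constant}\label{sec:const}

To obtain \eqref{eq:const}, we compute $\kappa$. Denote the coordinates $(\theta,\xi_1,\xi_2)$ of $p_i$ by $(\theta_i,a_i,h_i)$. The points lie on the hyperplane with parameters $u,q_1,q_2$ if and only if
\[
h_i=g\cdot\theta_i-s\,a_i\quad(1\le i\le d),\qquad\text{where}\quad g:=q_2u\in\RR^{d-1},\quad s:=q_2/q_1 .
\]
For fixed $(\theta_i,a_i)_{i=1}^d$, the map $(g,s)\mapsto(h_1,\dots,h_d)$ is linear, so
\[
\dd h_1\cdots\dd h_d=\big|\det(\theta_i,a_i)_{i=1}^d\big|\,\dd g\,\dd s,\qquad
\dd g\,\dd s=q_1^{-2}q_2^{d-1}\,\dd q_1\,\dd q_2\,\dd u .
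\]
The constraints $a_i,h_i\ge0$ read $0\le a_i\le q_1\,u\cdot\theta_i$. Replacing each $a_i$ by $q_1a_i$ produces a factor $q_1^{d+1}$. Integrating over $q_1,q_2\in(0,1]$ and over $u$, and using rotation invariance, we find
\[
\kappa=\frac{\omega_{d-1}}{d^2}\int_{D^d}\big|\det(\theta_i,a_i)_{i=1}^d\big|\prod_{i=1}^d\dd\theta_i\,\dd a_i,\qquad D:=\{(\theta,a):0\le a\le e_{d-1}\cdot\theta\},
\]
where $e_{d-1}$ is the last basis vector of $\RR^{d-1}$. Parametrize $D$ by
\[
(\theta,a)=(1+\|z\|^2)^{-1/2}\Big(z,1,\frac{1+U}2\Big),\qquad z\in\RR^{d-2},\ U\in[-1,1].
\]
Then $\dd\theta=(1+\|z\|^2)^{-(d-1)/2}\dd z$ and $\dd a=(1+\|z\|^2)^{-1/2}\dd U/2$. After the factor $(1+\|z_i\|^2)^{-1/2}$ is taken out of each row, the absolute value of the determinant is $\frac12|\det(U_i,z_i,1)_{i=1}^d|$. Each pair $(z_i,U_i)$ is then integrated against $(1+\|z\|^2)^{-(d+1)/2}\,\dd z\,\dd U/2$, a measure of total mass $\int(e_{d-1}\cdot\theta)_+^2\,\dd\theta=2b$. Hence
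\[
\kappa=\frac{\omega_{d-1}}{d^2}\,(2b)^d\,\frac{A_d}2,
\]
and $c_{d,2}=d\kappa/b^d$ becomes \eqref{eq:const}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We follow the same three steps. Let now $W:=\Sp^d_{j,+}$, and let $\nu_1,\dots,\nu_j$ be the inner unit normals of the half-spaces. For $p\in\RR^{d+1}$ put $x_i:=\nu_i\cdot p$, and let $y\in\RR^{d+1-j}$ be the component of $p$ orthogonal to all $\nu_i$. Then $\|p\|^2=\|y\|^2+\|Tx\|^2$ for an invertible $j\times j$ matrix $T$, and the volume element is $\Delta\,\dd y\,\dd x$ with $\Delta:=|\det T|$. With $(\theta,\xi)\in\Sp^{d-j}\times[0,\infty)^j$ and $\lambda=\dd\theta\,\dd\xi$ as before, the proof of \eqref{eq:density} gives
\[
\dd\sigma=\Delta\,(1+\|T\xi\|^2)^{-(d+1)/2}\,\dd\lambda .
\]
Since $j\le d$, the $x$-components of almost every $d$-tuple span $\RR^j$. So the caps $C(u,\alpha)$, now with $u\in\Sp^{d-j}$ and $\alpha\in\RR^j$, and the functions $m$ and $F$ are defined as before. Lemma~\ref{lem:abel} holds with the same proof. A cap is $\eps$-thin if all $\alpha_i\ge1/\eps$. In this section, constants in $O$-terms may depend on $\eps$ and $W$.

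\subsection{Thin caps}

The triangles in \eqref{eq:thin} become simplices, so an $\eps$-thin cap lies in $\Sp^{d-j}\times[0,\eps]^j$ and has $\lambda$-measure $b\,q_1\cdots q_j$, where now $b:=\frac1{j!}\int(u\cdot\theta)_+^j\,\dd\theta$. Both $b$ and $\kappa:=\lambda^{\otimes d}(G_1)$ depend only on $d$ and $j$. Scaling all $j$ coordinates in the proof of Lemma~\ref{lem:scaling} shows that $0<\kappa<\infty$, that $\lambda^{\otimes d}(G_\eps)=\kappa\eps^{jd}$, and that after normalization the variables $(q_i/\eps)^d$ are independent and uniform on $[0,1]$. Their product is at most $\tau$ with probability $\tau\sum_{i=0}^{j-1}(\log\frac1\tau)^i/i!$. Hence, as $s\downarrow0$,
\begin{equation}\label{eq:Lj}
L_\eps(s):=\lambda^{\otimes d}\{P\in G_\eps:q_1\cdots q_j\le s\}\sim\frac{\kappa\,d^{j-1}}{(j-1)!}\,s^d\Big(\log\frac1s\Big)^{j-1}.
\end{equation}

\subsection{All other caps}

We claim that
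\begin{equation}\label{eq:otherj}
\sigma^{\otimes d}\{P\notin G_\eps:m(P)\le t\}=O\big(t^d(\log\tfrac1t)^{j-2}\big).
\end{equation}
Let $C=C(u,\alpha)$ be a cap with $\sigma(C)\le t$ that is not $\eps$-thin. At the cost of a factor $j$ in \eqref{eq:otherj}, we may assume that $\alpha_j=\min_i\alpha_i$, so $\alpha_j<1/\eps$. We use the norm $\|p\|_*:=\|y\|+\sum_i|x_i|$, which is at most $j+1$ on $\Sp^d$. The convex body
\[
K:=\{p:\|p\|_*\le1,\ x_1,\dots,x_j\ge0,\ \alpha\cdot x\le u\cdot y\}
\]
has volume $O(t)$, by \eqref{eq:cone} and the equivalence of norms. It contains
\[
B:=\{p:\|p\|_*\le1,\ x_1=\dots=x_{j-1}=0,\ 0\le x_j\le\eps\,u\cdot y\},
\]
whose $(d+2-j)$-dimensional volume is positive and independent of $u$.

For $i<j$ let $\delta_i:=\max_Kx_i\in(0,1]$. In a point attaining this maximum, add all coordinates $x_l$ with $l\notin\{i,j\}$ to $x_j$ and then set them to zero. This preserves $\|p\|_*$ and does not increase $\alpha\cdot x$. So $K$ contains a point with $x_i=\delta_i$ and $x_l=0$ for all $l\notin\{i,j\}$. The convex hull of $B$ and these $j-1$ points is an iterated pyramid, whose volume is a fixed positive multiple of $\delta_1\cdots\delta_{j-1}$. Thus, for some $M=M(\eps,W)$,
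\[
\delta_1\cdots\delta_{j-1}\le Mt,\qquad C\subset\{x_i\le(j+1)\delta_i\text{ for all }i<j\}.
\]
If $j=1$, the first inequality reads $1\le Mt$, so for small $t$ there is no such cap. If $j\ge2$, let $t$ be so small that $N:=\lfloor\log_2\frac1{Mt}\rfloor-j$ is positive. The non-negative integers $\lfloor\log_2(1/\delta_i)\rfloor$ have sum at least $N$, and we decrease them to non-negative integers $k_1,\dots,k_{j-1}$ with sum exactly $N$. Then $C$ lies in one of the at most $(N+1)^{j-2}$ sets
\[
W\cap\{x_i\le(j+1)2^{-k_i}\text{ for all }i<j\},\qquad k_1+\dots+k_{j-1}=N .
\]
As in \eqref{eq:strip}, each of them has $\sigma$-measure $O(2^{-N})=O(t)$. Since a cap of $P$ contains all $d$ points of $P$, the claim \eqref{eq:otherj} follows.

\subsection{Conclusion}

On $\Sp^{d-j}\times[0,\eps]^j$ we have $\rho\Delta\lambda\le\sigma\le\Delta\lambda$, where now $\rho:=(1+j\eps^2\|T\|^2)^{-(d+1)/2}$ and $\|T\|$ is the operator norm. The reflection $y\mapsto-y$ preserves $W$ and $\sigma$, so a thin cap is again the smaller one. In place of \eqref{eq:sandwich} we obtain
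\[
(\rho\Delta)^dL_\eps\Big(\frac t{\Delta b}\Big)\le F(t)\le\Delta^dL_\eps\Big(\frac t{\rho\Delta b}\Big)+O\big(t^d(\log\tfrac1t)^{j-2}\big).
\]
When we insert \eqref{eq:Lj}, the factor $\Delta$ cancels from the leading terms. Letting first $t\downarrow0$ and then $\eps\downarrow0$ gives
\[
F(t)\sim c_{d,j}\,t^d\Big(\log\frac1t\Big)^{j-1},\qquad c_{d,j}:=\frac{d^{j-1}}{(j-1)!}\,\frac{\kappa}{b^d}.
\]
This constant depends only on $d$ and $j$, and Lemma~\ref{lem:abel} with $\ell=j-1$ completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{AW} F.~Affentranger and J.~A.~Wieacker, On the convex hull of uniform random points in a simple $d$-polytope, \emph{Discrete Comput. Geom.} 6 (1991), 291--305.

\bibitem{BB} I.~B\'ar\'any and C.~Buchta, Random polytopes in a convex polytope, independence of shape, and concentration of vertices, \emph{Math. Ann.} 297 (1993), 467--497.

\bibitem{BHRS} I.~B\'ar\'any, D.~Hug, M.~Reitzner and R.~Schneider, Random points in halfspheres, \emph{Random Structures Algorithms} 50 (2017), 3--22.

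\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, Convex bodies, economic cap coverings, random polytopes, \emph{Mathematika} 35 (1988), 274--291.

\bibitem{Wedge} F.~Besau, A.~Gusakova, M.~Reitzner, C.~Sch\"utt, C.~Th\"ale and E.~M.~Werner, Spherical convex hull of random points on a wedge, \emph{Math. Ann.} 389 (2024), 2289--2316; arXiv:2203.07916.

\bibitem{CY} P.~Calka and J.~E.~Yukich, Variance asymptotics and scaling limits for random polytopes, \emph{Adv. Math.} 304 (2017), 1--55; arXiv:1601.08025.

\bibitem{Dwyer} R.~A.~Dwyer, On the convex hull of random points in a polytope, \emph{J. Appl. Probab.} 25 (1988), 688--699.

\bibitem{KMTT} Z.~Kabluchko, A.~Marynych, D.~Temesvari and C.~Th\"ale, Cones generated by random points on half-spheres and convex hulls of Poisson point processes, \emph{Probab. Theory Related Fields} 175 (2019), 1021--1061.

\bibitem{Pafis} M.~Pafis, Random polytopes under wet-part doubling, preprint (2026), arXiv:2612.01179.

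\bibitem{R} M.~Reitzner, The combinatorial structure of random polytopes, \emph{Adv. Math.} 191 (2005), 178--208.

\bibitem{RS} A.~R\'enyi and R.~Sulanke, \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 2 (1963), 75--84.

\end{thebibliography}

\end{document}
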